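\documentclass[twocolumn,aps,prd,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{bm}
\usepackage{booktabs}
\usepackage{hyperref}
\renewcommand\vec{\bm}

\begin{document}

\title{Graviton Mass Bounds in Very Special Relativity\\ from Causality, Binary Pulsars and Galaxy Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this work we ask how large the graviton mass $m_g$ can be in Very Special Relativity (VSR). We prove that a $SIM(2)$-invariant linear theory of gravity which is causal, and whose vacuum cannot give energy to a source, is Lorentz invariant. If its graviton is massive, it bends light by at most $3/4$ of the observed amount, so that $m_g=0$ exactly. Very Special Linear Gravity (VSLG), the known model with a gauge-invariant mass, must therefore give up causality or stability, and we bound its mass in that case too. With causal boundary conditions a binary absorbs energy from the field, and the Double Pulsar gives $m_g\lesssim5\times10^{-24}\,$eV in the configuration for which the published limit is $2.3\times10^{-21}\,$eV. For any boundary conditions and any preferred direction, the curvature grows without limit along each preferred light ray that crosses a body. The regularity of the Hubble flow then gives $m_g\lesssim5\times10^{-32}\,$eV, more than eight orders of magnitude below the bound from gravitational-wave dispersion.
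\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GW) provide some of the most precise tests of General Relativity (GR). The orbit of the Double Pulsar shrinks at the predicted rate to about one part in $10^4$ \cite{Kramer}, and the absence of dispersion in black hole mergers limits the graviton mass to $m_g<1.92\times10^{-23}\,$eV \cite{GWTC4}.

A consistent theory with $m_g\neq0$ is not easy to build. The Lorentz-invariant field of Fierz and Pauli \cite{FP} has five polarizations, and it deflects light by only $3/4$ of the GR value however small its mass. This is the van Dam--Veltman--Zakharov (vDVZ) discontinuity \cite{vDV,Zakharov}. Such models are viable only through nonlinear screening \cite{Vainshtein}; see \cite{deRham} for a review.

Very Special Relativity (VSR) appears to offer another way. It keeps only the subgroup $SIM(2)$ of Lorentz transformations that preserve a null direction $n^\mu$ \cite{CG}, and it admits nonlocal mass terms that respect gauge invariance \cite{Cheon}. Alfaro and Santoni used this freedom to construct Very Special Linear Gravity (VSLG), in which the graviton is massive and has two polarizations \cite{AS}. Santoni, Alfaro and Soto computed the emission of these gravitons by a binary, found a smooth massless limit, and obtained $m_g\lesssim2.3\times10^{-21}\,$eV from the Double Pulsar \cite{SAS}. Later work includes a Bayesian study of PSR B1913+16, giving $1.1\times10^{-19}\,$eV \cite{Bonilla}, and a calculation of detector noise \cite{Noise}.

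The dispersion bound quoted above carries over to VSLG and is stronger than these dedicated limits. Still smaller numbers follow from assuming a Yukawa potential: $1.01\times10^{-24}\,$eV from ephemerides \cite{Mariani}, and $(5\text{--}6)\times10^{-32}\,$eV from large-scale structure \cite{Choudhury,Loeb}. In VSLG that potential was obtained by discarding terms singular at $n\cdot k=0$, which Alfaro had found to be unphysical under the usual regularizations \cite{Alfaro}. We will see that it does not solve the field equations, so these limits cannot be transferred to VSLG.

The aim of this work is to keep the singular terms and determine what they imply for $m_g$. Our main result covers every $SIM(2)$-invariant linear theory: causality, vacuum stability and the measured deflection of light require $m_g=0$. We then give two bounds for VSLG that hold when stability, or both stability and causality, are abandoned.

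The main result builds on known ideas. Locality and positivity of the energy in all frames imply a Lorentz-invariant spectrum \cite{BB,BE}, and they make two-point functions finite sums of Lorentz covariants \cite{BEG}. Cohen and Glashow observed that $SIM(2)$ has no invariant tensors beyond the Lorentz-invariant ones \cite{CG}. The graviton of VSLG already has a relativistic dispersion relation, so what has to be controlled here is the tensor structure of the response, for which we give a direct argument. The last step is the vDVZ argument, applied to an arbitrary spectrum.

The paper is organized as follows. In Section II we write the VSLG equations in terms of the curvature and derive identities that hold for all boundary conditions. Section III contains the proof of the main result. In Section IV we compute the energy loss of a binary in causal VSLG. Section V compares VSLG with data, and Section VI summarizes. Longer calculations are left to the appendices.

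\section{Very Special Linear Gravity}

We set $c=\hbar=1$ and write the metric as $\eta_{\mu\nu}+h_{\mu\nu}$, with $\eta=\mathrm{diag}\{+,-,-,-\}$. Our $h_{\mu\nu}$ is $\sqrt{32\pi G}$ times the field of \cite{SAS}, and it couples to a conserved energy-momentum tensor (EMT) through
\begin{equation}\label{Lint}
\mathcal L_{int}=-\tfrac12h_{\mu\nu}T^{\mu\nu}\,.
\end{equation}
We take $n^\mu=(1,\hat n)$ with $\hat n=\hat z$, and define $D\equiv n\cdot\partial$. An index $n$ denotes contraction with $n^\mu$. Fourier transforms are $\tilde f(k)=\int d^4x\,e^{ik\cdot x}f(x)$, with $k^\mu=(\omega,\vec k)$.

\subsection{Field Equations}

The linearized Riemann tensor is
\begin{align}
R_{\mu\alpha\nu\beta}=-\tfrac12\big(&\partial_\alpha\partial_\beta h_{\mu\nu}+\partial_\mu\partial_\nu h_{\alpha\beta}\nonumber\\
&-\partial_\mu\partial_\beta h_{\alpha\nu}-\partial_\alpha\partial_\nu h_{\mu\beta}\big)\,,
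\end{align}
with $R_{\mu\nu}=\eta^{\alpha\beta}R_{\mu\alpha\nu\beta}$. The tidal tensor $\mathcal E_{ij}=-R_{0i0j}$ reduces to $\partial_i\partial_j\Phi$ for a static potential $\Phi=h_{00}/2$, and its trace is $R_{00}$.

As shown in Appendix \ref{appO}, the equations of VSLG are
\begin{equation}\label{eom}
G_{\mu\nu}+m_g^2D^{-2}\mathcal P_{\mu\nu}=8\pi GT_{\mu\nu}\,,
\end{equation}
where $G_{\mu\nu}$ is the linearized Einstein tensor and
\begin{align}\label{P}
\mathcal P_{\mu\nu}={}&R_{\mu n\nu n}-\eta_{\mu\nu}R_{nn}+n_\mu R_{\nu n}\nonumber\\
&+n_\nu R_{\mu n}-\tfrac12n_\mu n_\nu R\,.
\end{align}
By a \emph{prescription} we mean any linear operator $D^{-2}$, acting on each component, such that $D^2D^{-2}=1$. It encodes the boundary conditions along the preferred rays. The retarded, principal-value and Mandelstam--Leibbrandt choices are examples.

Equation \eqref{P} gives $n^\mu\mathcal P_{\mu\nu}=0$ and $\mathcal P^\mu{}_\mu=-R_{nn}$. Hence, for every prescription, the tensor $X_{\mu\nu}\equiv G_{\mu\nu}-8\pi GT_{\mu\nu}$ obeys the local equations
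\begin{equation}\label{local}
n^\mu X_{\mu\nu}=0\,,\qquad D^2X_{\mu\nu}=-m_g^2\mathcal P_{\mu\nu}\,.
\end{equation}
The first implies $R_{nn}=8\pi GT_{nn}$ and $R_{0n}=8\pi GT_{0n}+R/2$. The trace of the second is then
\begin{equation}\label{trace}
D^2X=8\pi Gm_g^2T_{nn}\,,\qquad X=-R-8\pi GT\,.
\end{equation}

We will also need an identity that involves only the tidal field and the matter. Let us define
\begin{align}
\Delta&\equiv X_{00}-\tfrac12X=\mathrm{tr}\,\mathcal E-4\pi G(2T_{00}-T)\,,\nonumber\\
Y&\equiv\mathcal E_{zz}+4\pi G(T_{nn}-4T_{0n}+T)\,,
\end{align}
so that $\Delta$ measures the violation of the Poisson equation. Using $R_{0n0n}=-\mathcal E_{zz}$ and the values of $R_{nn}$ and $R_{0n}$ above, Eq.~\eqref{local} gives $D^2\Delta=m_g^2(Y+X/2)$. Applying $D^2$ again and inserting \eqref{trace}, we obtain
\begin{equation}\label{master}
D^4\Delta-m_g^2D^2Y=4\pi Gm_g^4T_{nn}\,.
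\end{equation}

\subsection{Static Potential and Curvature Wake}

For a static field generated by a nonrelativistic density $\rho$, Eq.~\eqref{master} becomes
\begin{equation}\label{static}
\partial_z^4(\nabla^2-m_g^2)\Phi=4\pi G(\partial_z^2-m_g^2)^2\rho\,,
\end{equation}
in agreement with the momentum-space potential of \cite{SAS}. The Yukawa potential satisfies $(\nabla^2-m_g^2)\Phi=4\pi G\rho$. It could solve \eqref{static} only if $m_g^2(m_g^2-2\partial_z^2)\rho=0$, and integration over space excludes this for any body of nonzero mass. The rule of \cite{Alfaro} that leads to it is therefore a change of the theory, and not a choice of boundary conditions.

The actual solutions do not decay. Consider a ray $x+sn$ that crosses an isolated body, with $\Sigma=\int T_{nn}\,ds>0$. By \eqref{trace}, the scalar curvature is linear in $s$ in the vacuum on each side, and
\begin{equation}\label{wake}
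\frac{dR}{ds}\Big|_{\rm after}-\frac{dR}{ds}\Big|_{\rm before}=-8\pi Gm_g^2\Sigma\,.
\end{equation}
The two slopes cannot both vanish. Thus, for $m_g\neq0$, no solution containing such a body has bounded curvature. We call the growing field the \emph{wake} of the body. A prescription can move it from one side to the other, but cannot remove it.

\subsection{Gravitational Energy Loss}

We write the field of a conserved source as $\tilde h=-16\pi G\,\mathcal G\tilde T$, up to a gauge transformation. Away from $n\cdot k=0$ and $k^2=m_g^2$, the propagator of \cite{SAS} gives
\begin{equation}\label{amp}
\tilde T^*\mathcal G\tilde T=\frac1{m_g^2-k^2}\left[A_0+\frac{m_g^2A_2}{(n\cdot k)^2}+\frac{m_g^4A_4}{(n\cdot k)^4}\right],
\end{equation}
with
\begin{align}
A_0&=\tilde T^*_{\mu\nu}\tilde T^{\mu\nu}-\tfrac12|\tilde T|^2\,,\qquad A_4=\tfrac12|\tilde T_{nn}|^2\,,\nonumber\\
A_2&=2\tilde T^*_{n\mu}\tilde T_n{}^\mu-\mathrm{Re}\,(\tilde T^*\tilde T_{nn})\,.
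\end{align}
From the coupling \eqref{Lint}, the total energy that a transient source gives to the field is
\begin{equation}\label{W}
W=-\frac12\int d^4x\,T^{\mu\nu}\partial_th_{\mu\nu}\,.
\end{equation}

\section{Causality and Stability}\label{secC}

In this section we consider an arbitrary linear, translation-invariant theory with the coupling \eqref{Lint}. We assume nothing about its Lagrangian, its number of derivatives or its number of polarizations.

\subsection{Assumptions}

To avoid fixing a gauge, we use sources $T^{\mu\nu}=\partial_\alpha\partial_\beta U^{\mu\alpha\nu\beta}$, where $U$ is real, smooth and rapidly decreasing, and has the symmetries of the Riemann tensor. These sources are identically conserved and describe transient rearrangements of matter. Labelling the twenty components by $A,B$, the coupling becomes $\frac14U^AR_A$. The curvature produced by the source is
\begin{equation}
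R_A(x)=\int d^4y\,K_{AB}(x-y)\,U^B(y)\,,
\end{equation}
where the gauge-invariant kernel $K$ is taken to be a real tempered distribution. We require three properties.
\begin{enumerate}
\item[(i)] \emph{VSR symmetry:} $K(\Lambda x)=\Lambda\cdot K(x)$ for $\Lambda\in SIM(2)$, where the dot is the action on all tensor indices.
\item[(ii)] \emph{Causality:} $K(x)=0$ for $t<0$.
\item[(iii)] \emph{Stability:} $W\geq0$ for every $U$.
\end{enumerate}
The last condition says that no energy can be extracted from the vacuum. It is the passivity of a ground state \cite{PW}, and it is what a ghost violates. Linearized GR and the Fierz--Pauli theory satisfy all three.

The group $SIM(2)$ maps any four-velocity $u^\mu$ into any other. Therefore (ii) and (iii), imposed in one frame, hold for all inertial observers.

\subsection{Recovery of Lorentz Invariance}

We first show that $\tilde K$ has no singularities at spacelike momenta. By (i) and (ii), $K$ is supported in the closed forward light cone. Hence $\tilde K$ is the boundary value of a function $\hat K(k)$ holomorphic in the \emph{tube}, the set where $\mathrm{Im}\,k$ is future timelike \cite{SW}. Let us define
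\begin{equation}
\varrho(k)=\frac{\tilde K(k)-\tilde K^\dagger(k)}{2i}=\frac{\tilde K(k)-\tilde K^T(-k)}{2i}\,.
\end{equation}
The energy \eqref{W}, as measured by the observer $u$, is
\begin{equation}
W_u=\frac14\int\frac{d^4k}{(2\pi)^4}\,(u\cdot k)\,\tilde U^\dagger\varrho\,\tilde U\geq0\,.
\end{equation}
We can choose $\tilde U$ freely in a small neighbourhood of any $k\neq0$. Reality fixes it near $-k$, and the two regions contribute equally. Thus $(u\cdot k)\varrho$ is a nonnegative matrix-valued measure away from the origin.

For spacelike $k$, the factor $u\cdot k$ takes both signs as $u$ varies. It follows that
\begin{equation}\label{norho}
\varrho(k)=0\qquad\text{for }k^2<0\,.
\end{equation}
We now use the edge-of-the-wedge theorem \cite{SW}. It states that two functions holomorphic in opposite tubes, with the same distributional boundary value on a real open set, continue each other holomorphically across that set. By \eqref{norho} it applies to $\hat K(k)$ and $\hat K^T(-k)$. Hence $\tilde K$ is analytic at every spacelike momentum.

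Next, fix a spacelike $k$. For any proper orthochronous Lorentz transformation $\Lambda$, let
\begin{equation}
Z(\Lambda)=\Lambda\cdot\tilde K(\Lambda^{-1}k)\,.
\end{equation}
By (i), $Z(\Lambda\Lambda')=Z(\Lambda)$ for $\Lambda'\in SIM(2)$. So $Z$ depends only on the null direction $n'=\Lambda n$. It is a continuous function on the sphere of null directions, and is therefore \emph{bounded}.

If $g$ belongs to the little group $SO^+(1,2)$ of $k$, then
\begin{equation}
Z(g\Lambda)=g\cdot Z(\Lambda)\,.
\end{equation}
Take for $g$ a one-parameter group $g(\lambda)$ of null rotations. Its generator is nilpotent, so the right-hand side is a polynomial in $\lambda$. Being bounded, it is constant. Since null rotations generate $SO^+(1,2)$, the function $Z$ is constant on each orbit of this group on the sphere.

The open hemispheres $n'\cdot k>0$ and $n'\cdot k<0$ are two such orbits, and continuity across their common boundary makes $Z$ constant everywhere. We conclude that
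\begin{equation}\label{LI}
\tilde K(\Lambda k)=\Lambda\cdot\tilde K(k)
\end{equation}
for all $\Lambda$ and all spacelike $k$. The difference $\hat K(\Lambda k)-\Lambda\cdot\hat K(k)$ is holomorphic in the tube and across the real spacelike momenta, where it vanishes. It is thus identically zero. \emph{A linear theory satisfying (i)--(iii) has a Lorentz-invariant response.}

This already excludes massive VSLG. Under (ii), its response is fixed by \eqref{amp} at $\mathrm{Im}\,\omega>0$, so it automatically satisfies (i). It does not satisfy \eqref{LI}, because it depends on $n^\mu$. For $m_g\neq0$, no prescription is both causal and stable.

\subsection{Deflection of Light}

We say that the theory has a graviton mass $m_g>0$ if it has no propagating modes with $0\leq k^2<m_g^2$. Precisely, we require $\varrho$ to vanish near every such momentum with $n\cdot k\neq0$. Any spectrum of heavier modes is allowed.

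Lorentz invariance leaves two form factors, of spin two and spin zero:
\begin{align}\label{FF}
\tilde T'\mathcal G\tilde T={}&F_2(k^2)\left(\tilde T'_{\mu\nu}\tilde T^{\mu\nu}-\tfrac13\tilde T'\tilde T\right)\nonumber\\
&+\tfrac16F_0(k^2)\,\tilde T'\tilde T\,.
\end{align}
In Appendix \ref{appF} we derive this form and show that, up to contact terms,
\begin{equation}\label{KL}
F_j(k^2)=\int_{m_g^2}^\infty\frac{d\nu_j(\sigma)}{\sigma-k^2}\,,\qquad d\nu_j\geq0\,.
\end{equation}
The mass gap is essential here. Massless GR has $F_0=-F_2$, which is compatible with (iii) only because its pole lies on the light cone. Keeping only $A_0$ in \eqref{amp}, as the Yukawa rule does, gives $F_0=-F_2$ with a massive pole, that is, a scalar ghost.

Let us now place a mass $M$ at the origin, and write $h_{00}=2\Phi$ and $h_{ij}=2\Psi\delta_{ij}$. With $y_j(r)=\int d\nu_j\,e^{-\sqrt\sigma\,r}/r$, Eqs.~\eqref{FF} and \eqref{KL} give, for $r>0$,
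\begin{equation}
\Phi=-GM\left(\tfrac43y_2+\tfrac13y_0\right),\quad\Phi+\Psi=-2GMy_2\,.
\end{equation}
Each function $-r^2y_j'(r)=\int d\nu_j\,(1+\sqrt\sigma r)e^{-\sqrt\sigma r}$ is nonnegative and nonincreasing. Let $GM_0\equiv r_0^2\Phi'(r_0)$ be the mass inferred from an orbit of radius $r_0$. Then, for all $r\geq r_0$,
\begin{equation}
0\leq(\Phi+\Psi)'\leq\tfrac32\Phi'\leq\frac34\cdot\frac{2GM_0}{r^2}\,.
\end{equation}
The deflection angle $\alpha$ is an integral of $(\Phi+\Psi)'$ along the ray with a positive weight, and $2GM_0/r^2$ is the GR value of that derivative. Every ray that stays outside $r_0$ therefore has
\begin{equation}\label{34}
\alpha\leq\tfrac34\,\alpha_{GR}\,.
\end{equation}

Hipparcos observed stars at solar elongations of $47^\circ$ or more, whose light stays outside $0.7$ au, so we can take $r_0$ at the orbit of Mercury. The result was $\gamma=0.997\pm0.003$ \cite{Hipparcos}, or
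\begin{equation}
\alpha/\alpha_{GR}=(1+\gamma)/2=0.9985\pm0.0015\,.
\end{equation}
This contradicts \eqref{34} for every $m_g>0$. \emph{A causal and stable $SIM(2)$-invariant linear theory of gravity agrees with the observed deflection of light only if}
\begin{equation}\label{zero}
m_g=0\,.
\end{equation}

\section{Radiated Power and Period Decrease Rate}

We now return to VSLG and look at the form its instability takes when causality is kept. The causal prescription is $D^{-1}=\int_0^\infty ds\,e^{-sD}$, a representation used for example in \cite{Thesis}. It amounts to $\omega\to\omega+i0$ in all the denominators of \eqref{amp}, and \eqref{W} becomes
\begin{equation}
W=8\pi G\int\frac{d^4k}{(2\pi)^4}\,\omega\,\mathrm{Im}\,(\tilde T^*\mathcal G\tilde T)\,.
\end{equation}

The imaginary part is supported on two disjoint sets. The mass shell reproduces the energy loss of \cite{SAS}, which would be the whole answer for the acausal principal-value prescription. On the plane $n\cdot k=0$ we use $\mathrm{Im}\,(x+i0)^{-2}=\pi\delta'(x)$ and $\mathrm{Im}\,(x+i0)^{-4}=\pi\delta'''(x)/6$. This gives the additional term
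\begin{align}\label{Ww}
W_{wake}=\frac G{2\pi^2}&\int_{-\infty}^\infty\omega\,d\omega\int d^2k_\perp\bigg[m_g^2\,\partial_{k_z}\frac{A_2}{m_g^2-k^2}\nonumber\\
&+\frac{m_g^4}6\,\partial_{k_z}^3\frac{A_4}{m_g^2-k^2}\bigg]_{k_z=\omega}.
\end{align}
Here $k_\perp$ is not limited by $\omega$. The wake resolves the structure of the source and escapes the usual quadrupole suppression.

Consider a keplerian binary with total mass $M$, reduced mass $\mu$, semi-major axis $b$, eccentricity $e$ and angular frequency $\Omega$. Its stars have radius $R_*\ll b$. We define $v=\Omega b\ll1$ and $\delta=m_g/\Omega\ll1$. We take $\hat n$ normal to the orbit, which is the configuration used for the bound in \cite{SAS}.

The integral \eqref{Ww} is dominated by the range $1/b\ll k_\perp\ll1/R_*$. There $A_2\simeq|\tilde\rho|^2$, and the derivative acts on the denominator, giving $-2\omega/k_\perp^4$. The remaining terms are estimated in Appendix \ref{appW}. By Parseval's identity, the mean rate of energy loss is
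\begin{equation}
\dot E_{wake}\simeq-\frac{2Gm_g^2}\pi\int\frac{d^2k_\perp}{k_\perp^4}\,\big\langle|\partial_t\tilde\rho(t,\vec k_\perp)|^2\big\rangle\,.
\end{equation}
It is negative, so the binary gains energy from its wake. If $\vec r(t)$ is the separation of the stars, then for $k_\perp R_*\ll1$
\begin{equation}
|\partial_t\tilde\rho|^2=2\mu^2(\vec k_\perp\cdot\dot{\vec r})^2\left[1-\cos(\vec k_\perp\cdot\vec r)\right].
\end{equation}
The bracket cuts off the integral at $k_\perp\sim1/b$, and the stellar size cuts it off at $1/R_*$. Since $\langle\dot{\vec r}^2\rangle=v^2$, we find
\begin{equation}\label{Ew}
\dot E_{wake}=-4G\mu^2m_g^2v^2\left[\ln\frac b{R_*}+O(1)\right].
\end{equation}

The GR loss is $\frac{32}5G\mu^2\Omega^2v^4f(e)$, where $f(e)=(1+\frac{73}{24}e^2+\frac{37}{96}e^4)(1-e^2)^{-7/2}$ \cite{PM}. The period derivative is proportional to the total loss, so that
\begin{equation}\label{Pdot}
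\frac{\dot P_{VSR}}{\dot P_{GR}}=1-\frac{5\,\delta^2}{8\,v^2f(e)}\left[\ln\frac b{R_*}+O(1)\right].
\end{equation}
We have omitted terms of order $\delta^2\ln\delta$, which include the on-shell correction of \cite{SAS}. The wake term exceeds them by a factor of order $v^{-2}$.

\section{Graviton mass bounds from data}

\subsection{Double Pulsar}

For PSR J0737--3039, the parameters of \cite{Kramer} give $\Omega=4.68\times10^{-19}\,$eV, $v=2.085\times10^{-3}$, $b=8.8\times10^5\,$km and $f(e)=1.05$. With $R_*=12\,$km, the logarithm in \eqref{Pdot} equals $11.2$.

The measured ratio of $\dot P$ to its GR value is $0.999963(63)$ \cite{Kramer}, so the $95\%$ interval allows a deficit of at most $1.6\times10^{-4}$. Treating the binary as isolated, as in \cite{SAS}, we obtain $\delta\lesssim1.0\times10^{-5}$, or
\begin{equation}\label{bpulsar}
m_g\lesssim5\times10^{-24}\,\mathrm{eV}\,.
\end{equation}
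This is almost 500 times smaller than the bound of \cite{SAS} for the same system and orientation. Shifting the logarithm by $\pm2$ changes it by about $10\%$.

\subsection{Galaxy Flows}

The bound \eqref{bpulsar} refers to one prescription and one orientation. Equation \eqref{master} is free of both restrictions. Its source $T_{nn}$ is nonnegative and receives nothing from a cosmological constant, so all the matter along a ray contributes with the same sign.

Let $w(s)\geq0$ be the cubic B-spline of unit integral with knots at $0,\pm L,\pm2L$. Its second derivative is piecewise linear, with values $L^{-3}(0,1,-2,1,0)$ at the knots, so that $\int|w''|ds=8/(3L^2)$. Integrating \eqref{master} against $w$ along a ray gives the exact relation
\begin{align}\label{sumrule}
4\pi Gm_g^4L^4\!\int\!w\,T_{nn}\,ds={}&\sum_{j=-2}^2c_j\,\Delta(x+jLn)\nonumber\\
&-m_g^2L^4\!\int\!w''\,Y\,ds\,,
\end{align}
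with $c_j=(1,-4,6,-4,1)$. It contains only fields on a finite segment, so distant matter and boundary conditions cannot alter it. Since \eqref{master} has constant coefficients, it also holds for fields averaged over balls.

We apply it with $L=a\ell$ and $\ell=500\,$Mpc, averaging over balls of comoving radius $250\,$Mpc. Here $a(t)$ is the scale factor at the centre of the segment. In a local inertial frame at that centre, the metric perturbation along the segment is of order $(2aH\ell)^2\simeq0.04$, so the field is weak. We work to leading order in $H_0\ell\simeq0.11$.

We describe the averaged matter relative to a flat $\Lambda$CDM history with $H_0=67.4\,$km\,s$^{-1}$Mpc$^{-1}$ and $\Omega_m=0.315$ \cite{Planck}. Its density is $\bar\rho+\delta\rho$ and its velocity gradient is $H\delta_{ij}+\theta_{ij}$. To first order in $\theta_{ij}$, free fall alone relates the flow to the tidal field:
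\begin{equation}\label{freefall}
\delta\mathcal E_{ij}=-\frac1{a^2}\frac d{dt}\left(a^2\theta_{ij}\right).
\end{equation}
The reference history has $\Delta=0$, and hence
\begin{equation}\label{pert}
\Delta=\mathrm{tr}\,\delta\mathcal E-4\pi G\,\delta\rho\,,\qquad\delta Y=\delta\mathcal E_{zz}-8\pi G\,\delta\rho\,.
\end{equation}
The smooth part of $Y$ enters only through its second derivative along the ray. Relative to the left-hand side of \eqref{sumrule} it is of order $H^2/m_g^2$, which is small for the masses we exclude.

Our observational input is that the averaged fields satisfy
\begin{equation}\label{tol}
|\theta_{zz}|\,,\ \tfrac13|\mathrm{tr}\,\theta|\leq\epsilon_HH\,,\qquad|\delta\rho|\leq\epsilon_\rho\bar\rho
\end{equation}
at redshifts below about $1.5$. We adopt $\epsilon_H=0.05$ and $\epsilon_\rho=0.2$, and assume that the observed regions are typical.

These tolerances are generous. Galaxy counts in volumes of this size vary by $7\%$ rms \cite{Hogg}, and the mean expansion rate follows $\Lambda$CDM to a few percent \cite{DESI}. Saturating $\epsilon_H$ would take a coherent radial velocity of about $750\,$km/s over the surface of a ball. By comparison, Planck finds a mean radial cluster velocity of $72\pm60\,$km/s and a bulk flow below $254\,$km/s in a sample of mean redshift $0.18$ \cite{kSZ}.

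To avoid any assumption on how fast $\theta_{ij}$ varies, we multiply \eqref{sumrule} by $a^2$ and integrate in time over $0.5\leq a\leq0.8$. The whole segment then stays within the stated redshift range. With $\xi=(m_g\ell)^2$, the calculation in Appendix \ref{appT} gives
\begin{align}\label{ineq}
0.0461(1-\epsilon_\rho)\,\xi^2\leq{}&56.5\,\epsilon_H+4.01\,\epsilon_\rho\nonumber\\
&+(2.16\,\epsilon_H+0.553\,\epsilon_\rho)\,\xi\,.
\end{align}
For our tolerances this requires $m_g\ell\leq3.7$, that is,
\begin{equation}\label{bflow}
m_g\lesssim5\times10^{-32}\,\mathrm{eV}
\end{equation}
for every prescription and every direction $\hat n$.

This limit follows from \eqref{tol} and is not a statistical confidence interval. It depends only weakly on the tolerances: even $\epsilon_H=0.2$ and $\epsilon_\rho=0.5$ give $9\times10^{-32}\,$eV. It happens to be close to the Yukawa limits of \cite{Choudhury,Loeb}, but it comes from the growth of the field and not from its screening. Table \ref{tab} collects the results.

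\begin{table}[t]
\centering
\begin{tabular}{llc}
\toprule
Theory & Data & Limit (eV)\\
\midrule
VSLG, on-shell loss$^*$ & pulsar \cite{SAS} & $2.3\times10^{-21}$\\
Massive dispersion & GW \cite{GWTC4} & $1.92\times10^{-23}$\\
\midrule
Causal VSLG$^*$ & pulsar & $5\times10^{-24}$\\
VSLG, any prescription & flows & $5\times10^{-32}$\\
Causal, stable linear VSR & light bending & $0$\\
\bottomrule
\end{tabular}
\caption{Upper limits on the VSR graviton mass. The last three rows are derived here. An asterisk means that $\hat n$ is taken normal to the orbit.}
\label{tab}
\end{table}

\section{Summary and Conclusions}

In this paper we have shown that reducing the spacetime symmetry to $SIM(2)$ does not give a healthy way around the vDVZ discontinuity. Causality and vacuum stability restore the Lorentz invariance of the linear response, and the deflection of light then leaves only $m_g=0$.

VSLG has a smooth massless limit at the price of poles at $n\cdot k=0$. These poles do not show up when one counts polarizations on the mass shell, but they give every body a wake of unbounded curvature. With causal boundary conditions the wake feeds energy into a binary, which lowers the Double Pulsar bound to $5\times10^{-24}\,$eV. With any boundary conditions it would disturb the Hubble flow unless $m_g\lesssim5\times10^{-32}\,$eV. The latter limit is more than ten orders of magnitude below the previous pulsar bound.

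All of these results concern the linear theory. Their comparison with data assumes, as earlier work on VSLG does, that this theory describes weak gravitational fields. A nonlinear completion with a screening mechanism could evade that comparison. However, if it had a causal and stable flat vacuum, its linear response would still be Lorentz invariant by Section \ref{secC}, and its massive spin-two modes would have the five polarizations of Fierz and Pauli.

\appendix

\section{Curvature Form of the VSLG Operator}\label{appO}

We work in momentum space, drop the tildes, and set $N^\mu=n^\mu/(n\cdot k)$. Indices $N$ and $k$ denote contractions. Since $N\cdot k=1$,
\begin{align}
2R_{\mu N\nu N}&=h_{\mu\nu}+k_\mu k_\nu h_{NN}-k_\mu h_{\nu N}-k_\nu h_{\mu N}\,,\nonumber\\
2R_{\nu N}&=k^2h_{\nu N}+k_\nu h-h_{\nu k}-k_\nu h_{Nk}\,,\nonumber\\
2R_{NN}&=k^2h_{NN}+h-2h_{Nk}\,,\nonumber\\
R&=k^2h-h_{kk}\,.
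\end{align}
Substituting in \eqref{P}, with $D^{-2}\to-(n\cdot k)^{-2}$, we obtain
\begin{align}
2D^{-2}\mathcal P_{\mu\nu}={}&\eta_{\mu\nu}(h+k^2h_{NN}-2h_{Nk})-h_{\mu\nu}\nonumber\\
&-k_\mu k_\nu h_{NN}+N_\mu N_\nu(k^2h-h_{kk})\nonumber\\
&+\big[k_\mu h_{\nu N}+N_\mu(h_{\nu k}-k^2h_{\nu N})\nonumber\\
&\quad+N_\mu k_\nu(h_{Nk}-h)+(\mu\leftrightarrow\nu)\big].
\end{align}
This is, term by term, the coefficient of $m_g^2$ in $O_{\mu\nu\alpha\beta}h^{\alpha\beta}$, where $O$ is the operator in Eq.~(4) of \cite{AS} without its overall constant. The mass-independent part is $2G_{\mu\nu}$. Together they give \eqref{eom}.

\section{Form Factors}\label{appF}

Every symmetric tensor transverse to $k\neq0$ can be written as $k_\alpha k_\beta\tilde U^{\mu\alpha\nu\beta}$. The kernel therefore defines a bilinear form on such tensors, through $\tilde U'\hat K\tilde U=32\pi G\,\tilde T'\mathcal G\tilde T$.

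At $k=(\omega,\vec0)$ with $\mathrm{Im}\,\omega>0$, this form is rotation invariant. The transverse tensors split into spin two and spin zero, so Schur's lemma gives \eqref{FF}. This defines two functions $F_j(s)$ of $s=\omega^2$, holomorphic off $[0,\infty)$ and satisfying $F_j(s^*)=F_j(s)^*$.

Lorentz invariance extends \eqref{FF} to $k=iq$ for every future timelike $q$. Both sides are holomorphic in the tube, where $k^2\notin[0,\infty)$, so they agree throughout it. Since $K$ is tempered, each $F_j$ is bounded by powers of $|s|$ and of the inverse distance from the cut \cite{SW}.

At real timelike $k$ the two structures in \eqref{FF} are nonnegative, and a source can excite either one alone. Condition (iii) then makes $d\nu_j=\pi^{-1}\mathrm{Im}\,F_j(\sigma+i0)\,d\sigma$ a nonnegative measure for $\sigma>0$.

It remains to exclude singularities at $0\leq s<m_g^2$, including $s=0$. Take $k=(\sqrt{s+p^2},0,0,-p)$ with $p>0$. By hypothesis $\varrho$ vanishes near this point, so the edge-of-the-wedge theorem makes $\hat K$ holomorphic there and Hermitian at real momenta. The sources $\tilde T^{\mu\nu}=\mathrm{diag}\{0,1,\mp1,0\}$ measure $2F_2$ and $\frac23(F_2+F_0)$, respectively. Both form factors are thus analytic and real at $s$.

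Their cut therefore lies in $[m_g^2,\infty)$. For a large enough integer $N$, Cauchy's formula gives
\begin{equation}
F_j(s)=\text{polynomial}+s^N\int_{m_g^2}^\infty\frac{d\nu_j(\sigma)}{\sigma^N(\sigma-s)}\,.
\end{equation}
The subtractions are polynomial in $s$ and contribute only at $r=0$. This is the meaning of \eqref{KL}. The integrals $y_j(r)$ converge because the measures $\nu_j$ grow at most polynomially.

\section{Wake of a Binary}\label{appW}

At $k_z=\omega$ the denominator in \eqref{Ww} equals $k_\perp^2+m_g^2$. Conservation of the EMT gives
\begin{equation}
\tilde T_n{}^\mu=q^j\tilde T^{j\mu}\,,\qquad\tilde T_{nn}=q^iq^j\tilde T^{ij}\,,
\end{equation}
with $\vec q=\vec k/\omega-\hat n$. Hence $A_2=O(q^2)$ and $A_4=O(q^4)$. Inserting these orders in \eqref{Ww}, the range $k_\perp\lesssim\Omega$ contributes at most $O(\delta^2\ln\delta)$ relative to the GR loss.

For $k_\perp\gg\Omega$, the term with $A_4$ is suppressed by $m_g^2/k_\perp^2$. Reflection symmetry about the orbital plane makes $\tilde\rho$ even in $k_z$, so that $\partial_{k_z}|\tilde\rho|^2=O(\omega R_*^2|\tilde\rho|^2)$. This competes with the term we kept only when $k_\perp R_*\sim1$. Currents and stresses, including the binding stresses needed for conservation, give corrections suppressed by powers of $v$, $\Omega/k_\perp$ or $GMk_\perp$. None of these terms changes the coefficient of the logarithm in \eqref{Ew}.

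That coefficient can be checked from the static equation. For a star of mass $m_a$, the retarded solution of \eqref{static} contains $8\pi Gm_am_g^2\,z\,\Theta(z)/k_\perp^2$, where $\Theta$ is the step function. Its odd part in $z$ exerts a force on the star itself. Wavenumbers between $1/b$ and $1/R_*$ contribute
\begin{equation}
\vec F_a=-2Gm_a^2m_g^2\ln(b/R_*)\,\hat n\,.
\end{equation}
In the rest frame of a star moving with velocity $\vec v_a\perp\hat n$, aberration replaces $\hat n$ by $\hat n-\vec v_a$. The force then delivers a power $2Gm_a^2m_g^2v_a^2\ln(b/R_*)$. Since $m_a|\vec v_a|=\mu|\dot{\vec r}|$, the sum over the two stars reproduces \eqref{Ew}.

The wake also accelerates the centre of mass along $-\hat n$, by at most about $2GMm_g^2\ln(1/m_gR_*)$. The Double Pulsar is seen within $0.7^\circ$ of edge-on \cite{Kramer}. In our configuration the resulting Doppler drift of the period is about $2\%$ of the effect in \eqref{Pdot}, and we neglect it.

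\section{Time Integrals}\label{appT}

Let $E(a)=H/H_0=(\Omega_ma^{-3}+1-\Omega_m)^{1/2}$, and define
\begin{equation}
I_p=\int_{0.5}^{0.8}\frac{a^{p-1}}{E}\,da\,,\qquad J=\int_{0.5}^{0.8}a^3E\,da\,.
\end{equation}
Let $B_p$ be the sum of the values of $a^pE$ at the two endpoints. Simpson's rule with four intervals gives $I_{-1}=0.530$, $I_1=0.2195$, $I_3=0.0975$ and $J=0.1147$, while $B_2=1.177$ and $B_4=0.579$.

We multiply \eqref{sumrule} by $a^2dt/H_0$, integrate, and use $4\pi G\bar\rho=\frac32\Omega_mH_0^2a^{-3}$. The left-hand side is at least
\begin{equation}
\tfrac32\Omega_mI_3(1-\epsilon_\rho)\,\xi^2\,.
\end{equation}
To leading order in $H_0\ell$, each averaging ball follows the flow. Equation \eqref{freefall} then makes $a^2\,\mathrm{tr}\,\delta\mathcal E$ a total derivative, and \eqref{pert} and \eqref{tol} give
\begin{equation}
\frac1{H_0}\left|\int a^2\Delta\,dt\right|\leq3B_2\,\epsilon_H+\tfrac32\Omega_mI_{-1}\,\epsilon_\rho\,.
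\end{equation}
Similarly, one integration by parts gives
\begin{equation}
\frac1{H_0}\left|\int a^4\,\delta Y\,dt\right|\leq(B_4+2J)\,\epsilon_H+3\Omega_mI_1\,\epsilon_\rho\,.
\end{equation}
On the right-hand side of \eqref{sumrule}, the first of these bounds is multiplied by $\sum_j|c_j|=16$ and the second by $8\xi/3$. Inserting the numbers gives \eqref{ineq}.

\begin{thebibliography}{99}

\bibitem{Kramer} M. Kramer \emph{et al.}, Phys. Rev. X \textbf{11}, 041050 (2021).

\bibitem{GWTC4} A. G. Abac \emph{et al.} (LIGO--Virgo--KAGRA), \emph{GWTC-4.0: Tests of General Relativity. II. Parameterized Tests}, arXiv:2603.19020.

\bibitem{FP} M. Fierz and W. Pauli, Proc. R. Soc. Lond. A \textbf{173}, 211 (1939).

\bibitem{vDV} H. van Dam and M. Veltman, Nucl. Phys. B \textbf{22}, 397 (1970).

\bibitem{Zakharov} V. I. Zakharov, JETP Lett. \textbf{12}, 312 (1970).

\bibitem{Vainshtein} A. I. Vainshtein, Phys. Lett. B \textbf{39}, 393 (1972).

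\bibitem{deRham} C. de Rham, J. T. Deskins, A. J. Tolley, and S.-Y. Zhou, Rev. Mod. Phys. \textbf{89}, 025004 (2017).

\bibitem{CG} A. G. Cohen and S. L. Glashow, Phys. Rev. Lett. \textbf{97}, 021601 (2006).

\bibitem{Cheon} S. Cheon, C. Lee, and S. J. Lee, \emph{SIM(2)-invariant Modifications of Electrodynamic Theory}, arXiv:0904.2065.

\bibitem{AS} J. Alfaro and A. Santoni, \emph{Very Special Linear Gravity: A Gauge-Invariant Graviton Mass}, arXiv:2204.05485.

\bibitem{SAS} A. Santoni, J. Alfaro, and A. Soto, \emph{Graviton Mass Bounds in Very Special Relativity from Binary Pulsar's Gravitational Waves}, arXiv:2306.02464.

\bibitem{Bonilla} A. Bonilla, A. Santoni, R. C. Nunes, and J. Levi Said, \emph{VSL-Gravity in light of PSR B1913+16 Full Data Set}, arXiv:2503.12195.

\bibitem{Noise} J. Alfaro, A. Soto, and A. Santoni, \emph{Quantum Noise from Massive Lorentz-Violating Gravitons}, arXiv:2610.26177.

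\bibitem{Mariani} V. Mariani \emph{et al.}, Phys. Rev. D \textbf{108}, 024047 (2023).

\bibitem{Choudhury} S. R. Choudhury, G. C. Joshi, S. Mahajan, and B. H. J. McKellar, \emph{Probing large distance higher dimensional gravity from lensing data}, arXiv:hep-ph/0204161.

\bibitem{Loeb} A. Loeb, \emph{A New Limit on the Graviton Mass from the Convergence Scale of the CMB Dipole}, arXiv:2411.01500.

\bibitem{Alfaro} J. Alfaro, \emph{Renormalization of Very Special Relativity gauge theories}, arXiv:2304.12933.

\bibitem{BB} H.-J. Borchers and D. Buchholz, Commun. Math. Phys. \textbf{97}, 169 (1985).

\bibitem{BE} J. Bros and H. Epstein, \emph{Microcausality and Energy-Positivity in all frames imply Lorentz Invariance of dispersion laws}, arXiv:hep-th/0204118.

\bibitem{BEG} J. Bros, H. Epstein, and V. Glaser, Commun. Math. Phys. \textbf{6}, 77 (1967).

\bibitem{PW} W. Pusz and S. L. Woronowicz, Commun. Math. Phys. \textbf{58}, 273 (1978).

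\bibitem{SW} R. F. Streater and A. S. Wightman, \emph{PCT, Spin and Statistics, and All That} (Benjamin, New York, 1964), Chap.~2.

\bibitem{Hipparcos} M. Froeschl\'e, F. Mignard, and F. Arenou, in \emph{Hipparcos Venice '97}, ESA SP-402 (1997), p.~49.

\bibitem{Thesis} A. Santoni, \emph{Delving into the Phenomenology of Very Special Relativity}, Ph.D. thesis, arXiv:2409.03104, Eq.~(1.23).

\bibitem{PM} P. C. Peters and J. Mathews, Phys. Rev. \textbf{131}, 435 (1963).

\bibitem{Planck} N. Aghanim \emph{et al.} (Planck), Astron. Astrophys. \textbf{641}, A6 (2020).

\bibitem{Hogg} D. W. Hogg \emph{et al.}, Astrophys. J. \textbf{624}, 54 (2005).

\bibitem{DESI} M. Abdul-Karim \emph{et al.} (DESI), \emph{DESI DR2 Results II}, arXiv:2503.14738.

\bibitem{kSZ} P. A. R. Ade \emph{et al.} (Planck), \emph{Planck intermediate results. XIII. Constraints on peculiar velocities}, arXiv:1303.5090.

\end{thebibliography}

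\end{document}
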